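\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Finite time rupture of thin films]{On finite time rupture of thin films on a two dimensional substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a flat two dimensional torus or a bounded smooth planar domain. We study positive solutions of
\[
h_t=\nabla\cdot\Big(h^3\nabla\Big(\frac13h^{-3}-\Delta h\Big)\Big)\quad\text{in }\Omega,
\]
the lubrication model of a film under van der Waals attraction. We prove that a solution ruptures in finite time once its energy is below $32/27$ times the (negative) energy of the flat film of the same volume. We deduce that, for almost every torus and thickness at which the flat film is linearly unstable, all sufficiently small perturbations in a generic direction rupture in finite time, and we find the rupture time up to an error $o(1)$. In a disc, and for small average thickness outside a discrete set, an open and dense set of radial data ruptures in finite time.
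\end{abstract}
\maketitle

\section{Introduction}

The thickness $h$ of a viscous film, acted on by surface tension and by an attractive van der Waals force, obeys
\begin{equation}\label{eq}
h_t=\nabla\cdot(h^3\nabla p),\qquad p=\frac13h^{-3}-\Delta h
\end{equation}
in the lubrication approximation \cite{WD}. The substrate $\Omega$ will be either a flat torus $\mathbb R^2/\Gamma$ or a bounded smooth domain in $\mathbb R^2$. In the second case we impose
\begin{equation}\label{bc}
\partial_\nu h=\partial_\nu p=0\quad\text{on }\partial\Omega .
\end{equation}
The average thickness $\bar h$ is conserved, and the energy decreases:
\begin{equation}\label{energy}
E(h)=\int_\Omega\Big(\frac12|\nabla h|^2-\frac16h^{-2}\Big),\qquad
\frac{dE}{dt}=-D,\qquad D=\int_\Omega h^3|\nabla p|^2 .
\end{equation}
We fix $\bar h>0$ and take initial data in
\[
X=\{h\in\bar h+\mathcal H:\ \min h>0\},\qquad
\mathcal H=\Big\{v\in H^2(\Omega):\ \int_\Omega v=0,\ \partial_\nu v=0\Big\},
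\]
boundary conditions being omitted on a torus. Each $h_0\in X$ gives a positive solution on a maximal interval $[0,T)$, $T=T(h_0)$. We say that it \textit{ruptures in finite time} if $T<\infty$ and $\liminf_{t\to T}\min h(\cdot,t)=0$.

On a torus, the Fourier mode of the flat film $h\equiv\bar h$ with wave vector $k\in\Gamma^*=\{k:k\cdot\Gamma\subset2\pi\mathbb Z\}$ has the linear growth rate
\[
\sigma(k)=\bar h^{-1}|k|^2-\bar h^3|k|^4 .
\]
Vrij \cite{V} and Ruckenstein and Jain \cite{RJ} proposed that the fastest growing mode breaks the film and sets its lifetime. Williams and Davis \cite{WD} supported this picture, known as spinodal rupture, by computations on the nonlinear equation. The last stage has been described by numerical and asymptotic methods \cite{ZL,WB,DF}. In particular, Witelski and Bernoff \cite{WB} found that rupture along a line is unstable and gives way to rupture at points.

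The closest rigorous result is that of Chou and Kwong \cite{CK}, who proved finite time rupture of periodic solutions in one space dimension under an energy criterion. For recent progress on rupture without the van der Waals term, and for further references, see \cite{R26}. One dimensional steady states were analyzed by Laugesen and Pugh \cite{LP1,LP2}, and radial steady states by Jiang and Ni \cite{JN}. On a two dimensional substrate we know of no earlier criterion for finite time rupture, and of no proof that it occurs for an open set of data.

Our aim is to prove spinodal rupture in this, the physical, dimension. We start with a criterion which is explicit and has the same form on every substrate. Put
\[
E_*=\frac{32}{27}E(\bar h)=-\frac{16|\Omega|}{81\bar h^2}.
\]

\begin{theorem}\label{T1}
Let $h_0\in X$ and $\theta=E_*-E(h_0)>0$. Then the solution ruptures in finite time, and
\[
T(h_0)\le C\big(\theta^{-1}+\theta^{-1/4}\big),\qquad C=C(\Omega,\bar h).
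\]
\end{theorem}

The open set $\{E<E_*\}$ is never empty, since $E\to-\infty$ when a film is made thin on a fixed disc with bounded slope. It does not come near the flat film, however. The gap is bridged by \textit{striped} data on a torus, by which we mean $2\pi$-periodic functions of $k\cdot x$ for some $k\in\Gamma^*\setminus\{0\}$.

\begin{theorem}\label{T2}
Let $\Omega$ be a torus and let $h_0\in X$ be striped.

(i). If $h_0$ is not constant and $E(h_0)\le E(\bar h)$, then $T(h_0)<\infty$.

(ii). If $T(h_0)<\infty$, then $E(h(t))\to-\infty$ as $t\to T(h_0)$. Moreover, all data in a neighborhood of $h_0$ in $X$, striped or not, rupture in finite time, and $T$ is continuous at $h_0$.
\end{theorem}

Part (i) is one dimensional and overlaps with \cite{CK}; we claim no priority for it. It applies to $\bar h(1+a\cos k\cdot x)$ whenever $\sigma(k)\ge0$ and $0<a<1$, because the mean of $(1+a\cos s)^{-2}$ is $(1-a^2)^{-3/2}>1+\frac32a^2$. Part (ii) shows that the transverse instability found in \cite{WB} cannot save the film.

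Let $\sigma=\max\{\sigma(k):k\in\Gamma^*\setminus\{0\}\}$. We call $a\cos(k\cdot x+\varphi)$ a \textit{dominant wave} if $a>0$ and $\sigma(k)=\sigma$. Let $\mathcal M$ be the span of the dominant waves and $P$ the orthogonal projection onto $\mathcal M$. We can now state the main theorem.

\begin{theorem}\label{T3}
Let $\Omega$ be a torus with $\sigma>0$. There is an open cone $\mathcal C\subset\mathcal M$, containing all dominant waves, with the following property. If $g\in\mathcal H$ and $Pg\in\mathcal C$, then the solution with datum $\bar h+\varepsilon g$ ruptures in finite time for all small $\varepsilon>0$, at a time $\sigma^{-1}\log(1/\varepsilon)+O(1)$. If $Pg=a\cos(k\cdot x+\varphi)$ is a dominant wave, then
\begin{equation}\label{time}
T(\bar h+\varepsilon g)=\frac1\sigma\log\frac1{\varepsilon a}+\tau+o(1)\quad\text{as }\varepsilon\to0,
\end{equation}
where $\tau$ depends only on $\bar h$ and $|k|$. In particular, if $\sigma$ is attained at a single pair $\pm k$, then \eqref{time} holds for every $g$ outside a closed subspace of codimension two.
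\end{theorem}

\begin{remark}
The last hypothesis is generic. For almost every lattice, different pairs $\pm k$, $\pm k'$ have different lengths. Then $\sigma(k)=\sigma(k')$ forces $|k|^2+|k'|^2=\bar h^{-4}$, which excludes only a discrete set of $\bar h$.
\end{remark}

Our last theorem concerns data of any size. It relies on \cite[Theorem 1.6]{JN}, which gives a sequence $\bar h_j\sim(j\pi)^{-1/2}$ with the following property. Suppose that a continuous radial function $h\ge0$, $h\not\equiv0$, on the closed unit disc has an interior zero, solves $\Delta h=\frac13h^{-3}-p$ in $\{h>0\}$ for a constant $p>0$, and satisfies the Neumann condition. Then its average is one of the $\bar h_j$.

\begin{theorem}\label{T4}
There is $h_*=h_*(\Omega)>0$ such that the following holds for $\bar h<h_*$. On a torus, the condition $\bar h<h_*$ may be taken to be $\sigma>0$.

(i). For all $h_0$ outside a meagre subset of $X$ we have $\inf_{\Omega\times[0,T)}h=0$.

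(ii). If $\Omega$ is the unit disc and $\bar h\ne\bar h_j$ for all $j$, then an open and dense subset of the radial data in $X$ ruptures in finite time.
\end{theorem}

We do not know whether the rupture in Theorem \ref{T4}(i) generically takes finite time. Nor do we know whether $\mathcal C$ is dense in $\mathcal M$ on exceptional tori such as the square one, or whether $32/27$ is optimal.

The idea that we take from Jiang and Ni is to control the thickness by two pointwise energies, called $e_1$ and $e_2$ in \cite{JN}. For a radial steady state they are monotone in the radius, and this forbids rupture away from the origin. For a moving film the pressure is not constant and monotonicity is lost, but the loss can be estimated by $D$. In this way $e_1$ yields Theorem \ref{T2}(ii), and hence Theorem \ref{T3}, while $e_2$ yields Theorem \ref{T4}(ii).

Section 2 shows that a solution can only end by rupture. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are then proved in Sections 3, 4, 5 and 6, in that order.

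\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\bar p$ for the average of $p$, and
\[
G=\int_\Omega|\nabla h|^2,\qquad Z=\int_\Omega h^{-2},\qquad Y=\int_\Omega h^{-3}.
\]
The definition of $E$ and H\"older's inequality give
\begin{equation}\label{GZY}
G=2E+\frac13Z,\qquad Z\le|\Omega|^{1/3}Y^{2/3}.
\end{equation}
Since $\int p=\frac13Y$ and $\int ph=\frac13Z+G$, we have
\begin{equation}\label{virial}
\int_\Omega p(\bar h-h)=\frac13\bar hY-\frac23Z-2E .
\end{equation}
By the Sobolev--Poincar\'e inequality in two dimensions,
\begin{equation}\label{posc}
\|p-\bar p\|_2\le C\|\nabla p\|_1\le CD^{1/2}Y^{1/2}.
\end{equation}

We shall use the following standard local theory.

\begin{proposition}\label{local}
For $h_0\in X$, problem \eqref{eq}, \eqref{bc} has a unique maximal solution $h(t)=S_t(h_0)$ in
\[
C([0,T);X)\cap L^2_{loc}([0,T);H^4)\cap H^1_{loc}([0,T);L^2),
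\]
and it is smooth for $t>0$. In addition:

(i). For each $t_0>0$ the set $\{T>t_0\}$ is open in $X$, and on it $h_0\mapsto h$ is a smooth map into $C([0,t_0];H^2)$.

(ii). If $\inf h>0$ and $\sup_t\|h\|_{H^2}<\infty$, then $T=\infty$ and the orbit is relatively compact in $X$.

(iii). If $h_0$ is a finite sum of (Neumann) eigenfunctions of $\Delta$, then $h_t$ and $\nabla\Delta h$ are continuous up to $t=0$.
\end{proposition}

This is a case of the theory in \cite{KPW} and \cite[Chapter 5]{PS}. Indeed, \eqref{eq} reads $h_t+A(h)h=0$ in $L^2$, where
\[
A(h)v=\nabla\cdot(h^3\nabla\Delta v+h^{-1}\nabla v),\qquad v\in H^4,\quad\partial_\nu v=\partial_\nu\Delta v=0 .
\]
The operator $A(h)$ depends analytically on positive $h\in H^{7/4}$. It is a relatively compact perturbation of $h^3\Delta^2$, which is self-adjoint and nonnegative in $L^2(h^{-3}dx)$, so it has maximal $L^2$ regularity. Part (i) follows from the implicit function theorem, and (ii) from the compactness of $H^2\subset H^{7/4}$. Smoothness and (iii) come from Schauder theory \cite{So}.

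In two dimensions $H^1$ does not control the mobility $h^3$ from above, so the next statement needs an argument.

\begin{lemma}\label{cont}
If $\inf_{\Omega\times[0,T)}h>0$, then $T=\infty$ and the orbit is relatively compact in $X$. Hence every solution with $T<\infty$ ruptures in finite time.
\end{lemma}

\begin{proof}
Since $Z$ is bounded, $G$ is bounded and $\int_0^TD\,dt<\infty$. From $\nabla\Delta h=-\nabla p-h^{-4}\nabla h$ we get
\begin{equation}\label{H3}
\|\nabla\Delta h\|_2^2\le C(1+D).
\end{equation}
Let $y=3+\|\Delta h\|_2^2$. Multiplying
\[
h_t=-h^3\Delta^2h-3h^2\nabla h\cdot\nabla\Delta h-\Delta\log h
\]
by $\Delta^2h$ and using Young's inequality, we obtain
\[
y'+\int_\Omega h^3|\Delta^2h|^2\le C\|h\|_\infty\|\nabla h\|_4^2\|\nabla\Delta h\|_4^2+C\|\Delta\log h\|_2^2 .
\]
If $\partial_\nu f=0$, then $\|\nabla f\|_4^2\le C\|\nabla f\|_2\|\Delta f\|_2$. We use this for $f=h$ and $f=\Delta h$. The right hand side is then at most
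\[
C\|h\|_\infty\,y^{1/2}\|\nabla\Delta h\|_2\|\Delta^2h\|_2+Cy .
\]
As $h$ is bounded in $H^1$, the inequality of Brezis and Gallouet \cite{BG} gives $\|h\|_\infty^2\le C\log y$. Absorbing $\|\Delta^2h\|_2$ and using \eqref{H3}, we arrive at
\[
(\log\log y)'\le C(1+D).
\]
So $y$ is bounded on bounded time intervals. Also $y\le C(1+D)$ by \eqref{H3} and Poincar\'e's inequality, so every unit interval in $[0,T)$ contains a time at which $y\le C$. Thus $y$ is bounded on $[0,T)$, and Proposition \ref{local}(ii) applies.
\end{proof}

\section{The Energy Criterion}

Here we prove Theorem \ref{T1}. As in the classical blow-up arguments \cite{Le}, we need $D$ to be superlinear in $-E$, and $-E$ can be as large as $Y^{2/3}$. Inserting \eqref{posc} directly into \eqref{virial} gives only $D\ge cY^{2/3}$, which just fails. We gain a power by using the formula for the pressure a second time.

\begin{lemma}\label{diss}
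Given $E_0\in\mathbb R$, there are $Y_0,c>0$, depending on $\Omega$, $\bar h$ and $E_0$, such that every smooth $h\in X$ with $E(h)\le E_0$ and $Y\ge Y_0$ satisfies
\[
D\ge cY^{5/6}.
\]
\end{lemma}

\begin{proof}
By \eqref{GZY} and \eqref{virial} we can choose $Y_0\ge1$ so that
\begin{equation}\label{large}
\int_\Omega p(\bar h-h)\ge\frac16\bar hY,\qquad\|h\|_{H^1}\le CY^{1/3}.
\end{equation}
We may suppose $D\le Y$. Then \eqref{posc} gives $\|p\|_2\le CY$.

Let $V=\nabla\phi$, where $\Delta\phi=h-\bar h$ and $\partial_\nu\phi=0$. The Gagliardo--Nirenberg inequality reads $\|h\|_q\le C\|h\|_{H^1}^{1-1/q}\|h\|_1^{1/q}$, and $\|h\|_1$ is fixed. By elliptic estimates and the embedding $W^{1,4/3}\subset L^4$,
\[
\|V\|_4\le C\|h\|_{4/3}\le CY^{1/12},\qquad\|\nabla V\|_4\le C\|h\|_4\le CY^{1/4}.
\]
Since $\frac13h^{-3}=p+\Delta h$,
\begin{align*}
\frac13\int_\Omega h^{-3}|V|^2&=\int_\Omega p|V|^2-\int_\Omega\nabla h\cdot\nabla|V|^2\\
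&\le\|p\|_2\|V\|_4^2+2\|\nabla h\|_2\|V\|_4\|\nabla V\|_4\le C\big(Y^{7/6}+Y^{2/3}\big).
\end{align*}
Now \eqref{large} implies
\[
\frac{\bar h^2Y^2}{36}\le\Big(\int_\Omega\nabla p\cdot V\Big)^2\le D\int_\Omega h^{-3}|V|^2\le CDY^{7/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta(t)=E_*-E(h(t))$, so that $\theta'=D$ and $\theta(t)>0$. The minimum of $\bar hs^3-2s^2$ over $s>0$ is $-\frac{32}{27}\bar h^{-2}$. Hence \eqref{virial} gives
\begin{equation}\label{gap}
\int_\Omega(p-\bar p)(\bar h-h)\ge2\theta .
\end{equation}
Take $Y_0$ from Lemma \ref{diss} with $E_0=0$. At times when $Y\le Y_0$, the norm $\|h\|_2$ is bounded by \eqref{GZY}, and \eqref{posc}, \eqref{gap} yield $D\ge c\theta^2$. At the other times we use $\theta\le\frac16Z\le CY^{2/3}$, and Lemma \ref{diss} yields $D\ge c\theta^{5/4}$. Therefore $\theta'\ge c\min\{\theta^2,\theta^{5/4}\}$ on $(0,T)$, and
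\[
T\le\frac1c\int_{\theta(0)}^\infty\big(s^{-2}+s^{-5/4}\big)\,ds .
\]
By Lemma \ref{cont}, the solution ruptures at time $T$.
\end{proof}

\section{Rupture of Striped Films}

By uniqueness, a striped solution stays striped. In this section we regard it as a function of one variable $x$ with period $L$. All integrals, including $E,D,G,Z,Y$, are taken over one period, which changes them by a fixed factor.

Following \cite{JN}, but with a pressure that depends on $x$, we set
\begin{equation}\label{e1}
e_1=\frac12h_x^2+\frac16h^{-2}+ph=\frac12h_x^2+\frac12h^{-2}-hh_{xx}.
\end{equation}
Differentiation gives
\begin{equation}\label{e1x}
(e_1)_x=hp_x,\qquad\Big(\frac{h_x^2}{h}\Big)_x=\big(h^{-4}-2e_1h^{-2}\big)h_x .
\end{equation}
Let $m=\min h$ and $\Sigma=\max e_1$.

\begin{lemma}\label{barrier}
Every smooth positive periodic function satisfies
\[
\|h_x\|_\infty^2\le2\Sigma,\qquad m^{-2}\le6\Sigma .
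\]
\end{lemma}

\begin{proof}
At a maximum of $|h_x|$ we have $h_{xx}=0$, and \eqref{e1} gives the first bound. Let $h(x_0)=m$. If $h_{xx}(x_0)=0$, then $e_1(x_0)=\frac12m^{-2}$. Otherwise $h$ increases from $x_0$ to the next critical point $x_1$, where it has a value $b>m$. Integrating the second identity in \eqref{e1x} over $(x_0,x_1)$, we find
\[
2\Sigma\,(m^{-1}-b^{-1})\ge\frac13(m^{-3}-b^{-3})\ge\frac13m^{-2}(m^{-1}-b^{-1}).\qedhere
\]
\end{proof}

For a steady state $e_1$ is constant. In general we have the following substitute.

\begin{lemma}\label{key}
Let $h$ be smooth, positive and $L$-periodic, with average $\bar h$ and $E(h)\le E_0$. Then
\begin{equation}\label{keyeq}
Y\le C(1+D),\qquad m^{-5}\le C(1+D)(1+Z),
\end{equation}
where $C$ depends on $L$, $\bar h$ and $E_0$.
\end{lemma}

\begin{proof}
In one dimension $\|p-\bar p\|_\infty\le\int|p_x|\le D^{1/2}Y^{1/2}$. So \eqref{GZY} and \eqref{virial} give
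\[
\frac13\bar hY\le2E_0+CY^{2/3}+2L\bar hD^{1/2}Y^{1/2},
\]
and the first bound follows. Note also that $G\le C(1+Z)$. By Lemma \ref{barrier}, it remains to prove
\begin{equation}\label{Sig}
\Sigma^{5/2}\le C(1+D)(1+Z).
\end{equation}

Suppose first that $e_1>\Sigma/2$ everywhere. Since $\int e_1=\frac32G+\frac12Z$, we have $\Sigma\le C(1+Z)$. Moreover $(1+Z)^{3/2}\le C(1+Y)\le C(1+D)$, and \eqref{Sig} follows.

Otherwise there is an interval $I$, shorter than a period, on which $e_1\ge\Sigma/2$ and at whose endpoints $e_1$ equals $\Sigma$ and $\Sigma/2$. By \eqref{e1} and Lemma \ref{barrier},
\begin{align*}
\frac\Sigma2\int_I\frac1h&\le\int_I\frac{e_1}h=\int_I\Big(\frac{h_x^2+h^{-2}}{2h}-h_{xx}\Big)\\
&\le\frac{G+Z}{2m}+2\|h_x\|_\infty\le C\Sigma^{1/2}(1+Z).
\end{align*}
The first identity in \eqref{e1x} now gives
\[
\frac{\Sigma^2}4=\Big(\int_Ihp_x\Big)^2\le D\int_I\frac1h\le CD\,\Sigma^{-1/2}(1+Z),
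\]
which implies \eqref{Sig}.
\end{proof}

The next fact is due to Laugesen and Pugh \cite{LP2}. For our exponent it follows from an identity, which we include.

\begin{lemma}\label{level}
A nonconstant positive periodic solution of $h_{xx}=\frac13h^{-3}-p$, with $p$ constant, satisfies $E(h)>E(\bar h)$.
\end{lemma}

\begin{proof}
Replacing $h$ by $h(\bar h^2x)/\bar h$, we may assume $\bar h=1$. Let $M_j$ and $A_j$ be the averages of $h^j$ and $h^jh_x^2$, and let $q=3p$. Then $M_0=M_1=1$, and $e_1$ is constant. Multiplying the equation by $h^{j+1}$ and the first expression in \eqref{e1} by $h^j$, we get
\[
3(j+1)A_j=qM_{j+1}-M_{j-2},\qquad3A_j=6e_1M_j-M_{j-2}-2qM_{j+1}.
\]
For $j=0$ these give $2e_1=q$. Consequently
\[
jA_j=q(M_{j+1}-M_j),\qquad(2j+3)A_j=qM_j-M_{j-2}.
\]
In particular $3A_0=q-M_{-2}$, $7A_2-A_1=q-1$ and $9A_3-7A_2=2A_2$. Therefore
\begin{align*}
\frac6L\big(E(h)-E(1)\big)&=3A_0-M_{-2}+1=6A_0+A_1-7A_2\\
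&=6A_0+A_1-20A_2+13A_3\\
&=\frac1L\int(h-1)^2(13h+6)h_x^2>0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i). Suppose $T=\infty$. By Theorem \ref{T1} the energy is bounded below, so $D(t_n)\to0$ along some sequence $t_n\to\infty$. At these times $Y$, $Z$, $G$ and $1/m$ are bounded by \eqref{GZY} and \eqref{keyeq}. Hence $h_{xxx}=-p_x-h^{-4}h_x$ is bounded in $L^2$. A subsequence of $h(t_n)$ converges in $C^2$ to a positive steady state $h_\infty$. By Lemma \ref{level},
\[
E(\bar h)\le E(h_\infty)\le E(h_0)\le E(\bar h).
\]
So the energy is constant in time, $D\equiv0$ and $h_0=h_\infty$. This is a nonconstant steady state with energy $E(\bar h)$, contrary to Lemma \ref{level}.

(ii). Suppose that $T<\infty$ and $E$ is bounded below. Then $\int_0^TD\,dt<\infty$. By \eqref{eq}, \eqref{keyeq} and $G\le C(1+Z)$,
\[
\frac{dZ}{dt}=-6\int h^{-1}h_xp_x\le6\big(DGm^{-5}\big)^{1/2}\le C(1+D)(1+Z).
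\]
Gronwall's inequality shows that $Z$, and with it $G$, is bounded on $[0,T)$. But
\[
\log\frac{\bar h}m\le\int\frac{|h_x|}h\le(GZ)^{1/2},
\]
so $\inf h>0$. This contradicts Lemma \ref{cont}. Hence $E\to-\infty$.

We return to the torus. Given $K>0$, choose $t_0<T(h_0)$ with $E(S_{t_0}(h_0))<E_*-K$. By Proposition \ref{local}(i), every $f\in X$ near $h_0$ has $T(f)>t_0$ and $E(S_{t_0}(f))<E_*-K$. Theorem \ref{T1} shows that this solution ruptures, and that
\[
t_0<T(f)\le t_0+C\big(K^{-1}+K^{-1/4}\big).
\]
Since $K$ may be taken large and $t_0$ close to $T(h_0)$, the function $T$ is continuous at $h_0$.
\end{proof}

\section{Perturbations of the Flat Film}

Throughout this section $\Omega$ is a torus and $\sigma>0$. We give $\mathcal H$ the norm $\|v\|=\|\Delta v\|_2$ and define
\[
\Phi_t(v)=S_t(\bar h+v)-\bar h,\qquad\Psi_t(w)=\Phi_t(e^{-\sigma t}w).
\]
Then $\Phi_t'(0)=e^{t\mathcal L}$, where $\mathcal L$ is the Fourier multiplier $\sigma(k)$. Thus $\|e^{t\mathcal L}\|=e^{\sigma t}$ and $e^{t(\mathcal L-\sigma)}\to P$ as $t\to\infty$. The next lemma is Poincar\'e's classical parametrization of the fastest unstable manifold.

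\begin{lemma}\label{poincare}
There is $r>0$ such that $\Psi(w)=\lim_{t\to\infty}\Psi_t(w)$ exists for $\|w\|\le r$. The map $\Psi$ is Lipschitz, $\bar h+\Psi(w)\in X$, and
\begin{equation}\label{Psi}
\Psi(w)=\Psi(Pw),\qquad\Phi_s\big(\Psi(e^{-\sigma s}w)\big)=\Psi(w)\quad(s\ge0).
\end{equation}
If $w\in\mathcal M$, then $\|\Psi(w)-w\|\le C\|w\|^2$.
\end{lemma}

\begin{proof}
By Proposition \ref{local}(i), there are $\rho,C_1>0$ such that for $\|v\|\le\rho$ and $0\le s\le1$ we have $\bar h+v\in X$, $T(\bar h+v)>1$ and
\begin{equation}\label{lin}
\|\Phi_s'(v)-e^{s\mathcal L}\|\le C_1\|v\| .
\end{equation}
Hence $\|\Phi_s'(v)\|$ and $\|\Phi_s(v)\|/\|v\|$ are at most $e^{\sigma s+C_1\|v\|}$. Choose $r\le\rho/4$ with $4C_1r\le(1-e^{-\sigma})\log2$. For $\|w\|\le2r$, induction over the integers $0\le i\le t$ gives
\[
\|\Phi_i(e^{-\sigma t}w)\|\le2e^{\sigma(i-t)}\|w\| .
\]
So $\Psi_t$ is defined on this ball, and the chain rule gives $\|\Psi_t'\|\le2$ there, for all $t\ge0$.

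For $\|w\|\le r$, the semigroup property reads
\begin{equation}\label{semi}
\Psi_{t+s}(w)=\Psi_t\big(e^{\sigma t}\Psi_s(e^{-\sigma t}w)\big)=\Phi_s\big(\Psi_t(e^{-\sigma s}w)\big).
\end{equation}
If $w\in\mathcal M$ and $s\le1$, the first equality and \eqref{lin} imply
\[
\|\Psi_{t+s}(w)-\Psi_t(w)\|\le2C_1e^{-\sigma t}\|w\|^2 .
\]
Thus the limit exists on $\mathcal M$ and obeys the stated bound. For general $w$ and fixed $s$, we have $e^{\sigma t}\Psi_s(e^{-\sigma t}w)\to e^{s(\mathcal L-\sigma)}w$ as $t\to\infty$. Therefore
\[
\limsup_{t\to\infty}\|\Psi_t(w)-\Psi(Pw)\|\le2\|e^{s(\mathcal L-\sigma)}w-Pw\|,
\]
and the right hand side tends to $0$ as $s\to\infty$. The second identity in \eqref{Psi} is the limit of \eqref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal C$ be the set of $w\in\mathcal M$ for which the solution with datum $\bar h+\Psi(bw)$ enters $\{E<E_*\}$, where $b>0$ and $\|bw\|<r$. By \eqref{Psi}, this condition does not depend on $b$. So $\mathcal C$ is a cone, and it is open by Proposition \ref{local}(i).

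Let $w$ be a dominant wave and $b$ small. Then $H=\bar h+\Psi(bw)$ is striped, being a limit of functions of $k\cdot x$. It is not constant, by the last bound in Lemma \ref{poincare}. Furthermore,
\[
E(H)=\lim_{t\to\infty}E\big(\bar h+\Psi_t(bw)\big)\le\lim_{t\to\infty}E\big(\bar h+e^{-\sigma t}bw\big)=E(\bar h).
\]
By Theorem \ref{T2}, the solution with datum $H$ ruptures in finite time and its energy tends to $-\infty$. Hence $w\in\mathcal C$, and $T$ is continuous at $H$.

Now let $Pg\in\mathcal C$. Fix a small $b$ with $\|bg\|<r$, and put $t_\varepsilon=\sigma^{-1}\log(b/\varepsilon)$. As $\varepsilon\to0$,
\[
S_{t_\varepsilon}(\bar h+\varepsilon g)=\bar h+\Psi_{t_\varepsilon}(bg)\to\bar h+\Psi(bPg)\quad\text{in }X .
\]
By Proposition \ref{local}(i) and Theorem \ref{T1}, $T$ is bounded near the limit. So $T(\bar h+\varepsilon g)=t_\varepsilon+O(1)$.

If $Pg=a\cos(k\cdot x+\varphi)$, the continuity of $T$ and translation invariance give \eqref{time} with
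\[
\tau=\frac1\sigma\log\beta+T\big(\bar h+\Psi(\beta\cos k\cdot x)\big),\qquad\beta=ab .
\]
This number is independent of $\beta$ by \eqref{Psi}. It is determined by the one dimensional problem with average $\bar h$ and period $2\pi/|k|$.
\end{proof}

\section{Generic Initial Data}

It remains to prove Theorem \ref{T4}. For part (i) we use a scheme familiar from semilinear heat equations, see for example \cite{Li}: solutions that do not rupture converge, all possible limits are unstable, and unstable states attract only meagre sets. In the disc, Lemmas \ref{conv}--\ref{dense} hold with the same proofs within the class of radial functions.

\begin{lemma}\label{conv}
If $\inf h>0$, then $h(t)$ converges in $X$ to a steady state.
\end{lemma}

\begin{proof}
By Lemma \ref{cont} and \eqref{energy}, some sequence $h(t_n)$ converges to a steady state $h_\infty\in X$. The $L^2$ gradient $h\mapsto p-\bar p$ of $E$ is an analytic map from $X$ to the functions of mean zero in $L^2$, and its derivative is Fredholm of index zero. The {\L}ojasiewicz--Simon inequality \cite{Si,Ch} therefore gives $\gamma\in(0,\frac12]$ such that
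\[
|E(h)-E(h_\infty)|^{1-\gamma}\le C\|p-\bar p\|_2\le CD^{1/2}
\]
near $h_\infty$ in $X$. While the solution stays in this neighborhood,
\[
\|h_t\|_{(H^1)^*}\le CD^{1/2}\le-C\frac d{dt}\big(E(h)-E(h_\infty)\big)^\gamma .
\]
The topologies of $(H^1)^*$ and $H^2$ agree on the compact closure of the orbit. So for large $n$ the solution cannot leave the neighborhood after time $t_n$, and it converges to $h_\infty$.
\end{proof}

\begin{lemma}\label{unstable}
There is $h_*(\Omega)>0$ such that, if $\bar h<h_*$, the operator $S_1'(h)$ has an eigenvalue larger than $1$ at every steady state $h\in X$. On a torus it suffices that $\sigma>0$.
\end{lemma}

\begin{proof}
At a steady state, the linearized equation is $v_t=\nabla\cdot(h^3\nabla(-\Delta v-h^{-4}v))$. It is the gradient flow of $\frac12Q$, where
\[
Q(v)=\int_\Omega\big(|\nabla v|^2-h^{-4}v^2\big),
\]
in the norm dual to $(\int h^3|\nabla\phi|^2)^{1/2}$. By the Rayleigh principle, it is enough to find $v\in H^1$ of mean zero with $Q(v)<0$.

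Fix smooth functions $\chi_1,\chi_2$ with disjoint supports, equal to $1$ on nonempty open sets $U_1,U_2$. In the disc we take them radial. Jensen's inequality gives $\int_{U_i}h^{-4}\ge|U_i|^5(|\Omega|\bar h)^{-4}$. So for small $\bar h$, the form $Q$ is negative definite on the span of $\chi_1,\chi_2$, which contains a nonzero function of mean zero.

Let $\Omega$ be a torus with $\sigma>0$. If $h$ is constant, we take a dominant wave. Otherwise $\partial_ih\not\equiv0$ for some $i$, and we take $v=\partial_i^2h$, as in the one dimensional argument of \cite{LP1}. Differentiating the steady equation twice, we get $-\Delta v-h^{-4}v=-4h^{-5}(\partial_ih)^2$. Hence
\[
Q(v)=-4\int_\Omega h^{-5}(\partial_ih)^2\partial_i^2h=-\frac{20}3\int_\Omega h^{-6}(\partial_ih)^4<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{dense}
Let $h_0\in X$ be a finite sum of eigenfunctions and let $0<t_0<T(h_0)$. Then $S_{t_0}'(h_0)$ has dense range in $\mathcal H$.
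\end{lemma}

\begin{proof}
Let $W$ be the space of functions of mean zero in $H^1$, with inner product $(v,\psi)=\int\nabla v\cdot\nabla\psi$ and norm $|\cdot|$. Tested with $\psi\in\mathcal H\cap H^3$, the linearized equation becomes $(v_t,\psi)+a(t;v,\psi)+b(t;v,\psi)=0$, where
\[
a=\int_\Omega h^3\nabla\Delta v\cdot\nabla\Delta\psi,\qquad
b=\int_\Omega\Big(3h^2v\nabla\Delta h+\nabla\frac vh\Big)\cdot\nabla\Delta\psi .
\]
The form $a$ is symmetric and coercive. By Proposition \ref{local}(iii), on $[0,t_0]$ we have
\[
|\partial_ta(t;\psi,\psi)|\le Ca(t;\psi,\psi),\qquad|b(t;v,\psi)|\le C|v|\,a(t;\psi,\psi)^{1/2}.
\]
Let $U(t,s)$ be the evolution operators on $W$. After reversing time, the adjoint equation takes the form $\psi'+\mathcal A\psi=f$, where $\mathcal A$ is the self-adjoint operator of $a$ and $|f|^2\le Ca(\psi,\psi)$. We apply the Dirichlet quotient argument of \cite{BT}. While $\psi\ne0$, the quotient $N=a(\psi,\psi)/|\psi|^2$ satisfies
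\[
|\psi|^2N'=(\partial_ta)(\psi,\psi)-2|(\mathcal A-N)\psi|^2+2\big((\mathcal A-N)\psi,f\big)\le CN|\psi|^2,
\]
and $(\log|\psi|)'\ge-C(1+N)$. Thus a nonzero solution never vanishes. So $U(s,0)^*$ is injective, and $U(s,0)\mathcal H$ is dense in $W$ for each $s\le t_0$.

For $s<t_0$, parabolic smoothing makes $U(t_0,s)$ bounded from $W$ to $\mathcal H$. Hence the closure of $U(t_0,0)\mathcal H$ in $\mathcal H$ contains $U(t_0,s)v$ for every $v\in\mathcal H$. Letting $s\to t_0$, we see that it contains $v$.
\end{proof}

The last lemma excludes rupture in infinite time.

\begin{lemma}\label{radial}
Let $\Omega$ be the unit disc and $\bar h\ne\bar h_j$ for all $j$. Then every radial solution with $T=\infty$ satisfies $\inf h>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{T1}, $\int_0^\infty D\,dt<\infty$. Consider any times $t_n>0$ with $D(t_n)\to0$. By Lemma \ref{diss}, \eqref{GZY} and \eqref{posc}, the quantities $Y$, $G$ and $\|p\|_2$ are bounded at these times, and $\|p-\bar p\|_2\to0$. Also $\bar p\ge\frac13\bar h^{-3}$ by Jensen's inequality.

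We use the second energy of \cite{JN}, without its pressure term:
\[
e_2=r^2\Big(\frac12h_r^2+\frac16h^{-2}\Big),\qquad(e_2)_r=\frac13rh^{-2}-r^2h_rp .
\]
Integration from the origin and H\"older's inequality give
\[
e_2(r)\le CY^{2/3}r^{2/3}+CG^{1/2}\|p\|_2\,r\le Cr^{2/3}.
\]
Therefore $|h_r|\le Cr^{-2/3}$ and $h\ge cr^{2/3}$ at the times $t_n$. A subsequence of $h(t_n)$ converges uniformly on the closed disc and, by the formula for $p$, in $C^1$ away from the origin. The limit is continuous, is positive for $r>0$, and has average $\bar h$. For $r>0$ it solves the steady Neumann problem with a constant positive pressure. By the theorem of Jiang and Ni quoted in the introduction, it cannot vanish at the origin.

It follows that there is $\delta>0$ such that $D(t)\le\delta$ implies $\min h(t)\ge\delta$. At such times $h(t)$ is also bounded in $H^3$, as in \eqref{H3}, so it lies in a fixed compact subset of $X$. By Proposition \ref{local}(i), there is $s_0>0$ such that $h\ge\delta/2$ on $[t,t+s_0]$ for every such $t$. Since $D$ is integrable, every sufficiently late interval of length $s_0$ contains one of these times. Hence $\inf h>0$.
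\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i). Let $h_s\in X$ be a steady state. The operator $A=S_1'(h_s)$ is compact. Let $\Pi$ be its spectral projection for $\{|\lambda|>1\}$, which is nonzero by Lemma \ref{unstable}. Choose $1<\lambda_-<\lambda_+$ and an equivalent norm on $\mathcal H$ such that
\[
\|z\|=\max\{\|\Pi z\|,\|z-\Pi z\|\},
\]
\[
\|A\Pi z\|\ge\lambda_+\|\Pi z\|,\qquad\|A(z-\Pi z)\|\le\lambda_-\|z-\Pi z\| .
\]
Let $B$ be a closed ball about $h_s$ on which $\|S_1'-A\|\le\frac13(\lambda_+-\lambda_-)$, and let $K$ be the open cone $\{\|\Pi z\|>\|z-\Pi z\|\}$. If $f_1,f_2\in B$ and $f_1-f_2\in K$, then $S_1(f_1)-S_1(f_2)$ lies in $K$ and has norm at least $\lambda_-\|f_1-f_2\|$. Consequently no two points of the closed set
\[
B^+=\{f:\ S_n(f)\in B\text{ for all integers }n\ge0\}
\]
differ by an element of $K$.

For $n\ge1$, the set $S_n^{-1}(B^+)$ is relatively closed in the open set $\{T>n\}$. If it had interior points, one of them would be a finite sum $h_0$ of eigenfunctions. Lemma \ref{dense} would give $z$ with $S_n'(h_0)z\in K$. Then $S_n(h_0+sz)-S_n(h_0)\in K$ for small $s>0$, which is impossible. So $S_n^{-1}(B^+)$ is nowhere dense.

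Since $X$ is separable, the interiors of countably many such balls $B$ cover all steady states. By Lemma \ref{conv}, every datum with $\inf h>0$ belongs to one of the corresponding sets $S_n^{-1}(B^+)$. These data therefore form a meagre set.

(ii). The same argument applies in the space of radial data. Together with Lemma \ref{radial}, it shows that the radial data with $T=\infty$ form a meagre set. The complement is the union of the sets $\{T\le n\}$, which are closed by Proposition \ref{local}(i). By Baire's theorem, the union of their interiors is dense. All data in this open set rupture in finite time by Lemma \ref{cont}.
\end{proof}

\end{document}
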